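\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diam}{diam}

\title[Global $C^1$ regularity in the planar Chon\'e--Rochet model]
{A short proof of global $C^1$ regularity\\ in the planar Chon\'e--Rochet model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35B65, 35Q91}
\keywords{Convexity constraints, boundary regularity, minimum principle, monopolist's problem.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Figalli and Zhang that the
minimizer of the Chon\'e--Rochet problem on any bounded convex planar domain is $C^1$ up to
the boundary. The proof rests on a minimum principle for the seller's profit. It needs neither
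the decomposition of the domain into leaves nor boundary estimates for second derivatives.
We also give a brief proof of the rigidity theorem used by the same authors to exclude cusps
of the free boundary.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded open convex set $\Omega\subset\mathbb R^2$, write $\mathcal K(\Omega)$ for the
class of nonnegative convex functions $\overline\Omega\to\mathbb R$, and let $u$ solve
\begin{equation}\label{problem}
\min_{u\in\mathcal K(\Omega)}L[u],
\qquad
L[u]:=\int_\Omega\Bigl(\tfrac12|Du-x|^2+u\Bigr)\,dx.
\end{equation}
The functional does not see boundary values, so we normalize them by
$u(x)=\liminf_{\Omega\ni z\to x}u(z)$.

Interior $C^1$ regularity of $u$ goes back to Rochet--Chon\'e \cite{RC98} and
Carlier--Lachand-Robert \cite{CL2001}, and interior $C^{1,1}$ regularity to Caffarelli--Lions
\cite{CL2006}; see also \cite{MRZ2025}. Continuity of the gradient up to the boundary is the
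first main theorem of Chen, Figalli and Zhang \cite[Theorem~1.1]{CFZ}. Our purpose is to give
a simpler proof of it, in the same generality: $\partial\Omega$ may have corners and flat pieces.

\begin{thm}\label{thm:C1}
For every bounded open convex set $\Omega\subset\mathbb R^2$, the minimizer of \eqref{problem}
belongs to $C^1(\overline\Omega)$.
\end{thm}

The proof in \cite{CFZ} is organized around the \emph{leaves} of $u$, the segments along which
it is affine. From McCann--Rankin--Zhang \cite{MRZ} it takes the structure theory of leaves,
the sign of $(Du-x)\cdot\nu$ on $\partial\Omega$, and a uniform $C^{1,1}$ bound on leaves with
one boundary endpoint. For leaves with two boundary endpoints, it then bounds their length from
below through Armstrong's exclusion argument \cite{A1996}, proves a $C^{1,1}$ estimate by means
of tilted sections, and analyzes their Hausdorff limits. Our proof assumes none of this.
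It uses two kinds of competitors and textbook facts about convex and Sobolev functions.

The paper \cite{CFZ} also contains results on global $C^{1,1}$ regularity, on the sharpness of
Theorem~\ref{thm:C1}, and on the free boundary. Of these we reprove only the following rigidity
statement \cite[Theorem~1.5]{CFZ}, which is independent of Theorem~\ref{thm:C1}. In polar
coordinates, let $\Sigma_\alpha:=\{r>0,\ |\theta|<\alpha\}$.

\begin{thm}\label{thm:rigid}
Suppose that $\varphi\in C^{1,1}(B_1)$ is convex, nonnegative, and zero on $(-1,0)\times\{0\}$.
If $\Delta\varphi=1$ in $\Sigma_\alpha\cap B_1$ for some $\alpha\in(\pi/2,\pi)$, then
$\varphi=x_2^2/2$ in $\Sigma_\alpha\cap B_1$.
\end{thm}

\subsection{Motivation of the proof}

In the economic model, an affine function $\ell$ is an offer to sell the product $D\ell$ at
the price $-\ell(0)$. Producing it costs $\frac12|D\ell|^2$, so the seller earns
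\[
P(\ell):=-\ell(0)-\tfrac12|D\ell|^2.
\]
Expanding the square gives
\begin{equation}\label{profit}
\tfrac12|D\ell-x|^2+\ell(x)=\tfrac12|x|^2-P(\ell)
\qquad\text{for all }x\in\mathbb R^2.
\end{equation}
A customer $x\in\Omega$ selects the affine function $\ell_x$ tangent to $u$ at $x$, and yields
the profit
\[
\Pi(x):=P(\ell_x).
\]
Thus minimizing $L$ means maximizing $\int_\Omega\Pi$.

By \eqref{profit}, among the affine functions supporting $u$ at a boundary point $x_0$ there is
exactly one of largest profit, namely the one whose slope is closest to $x_0$. To prove that
$Du$ has a limit at $x_0$, it is therefore enough to show that $\Pi$ is almost this large near
$x_0$. Now $\Pi$ obeys a minimum principle: if the offers selected in a pocket of low profit are
withdrawn, the customers there switch to more profitable ones. So we only need to bound $\Pi$
from below on a small curve that cuts off $x_0$, and in the plane three segments will do.

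\subsection{Related works}

Comparing $u$ with the maximum of $u$ and an affine function is a standard device
\cite{CL2001,CL2006}. Lemma~\ref{lem:raise} is a version of the Caffarelli--Lions estimate, as
used in \cite{MRZ2025,MRZ,CFZ}, and Lemma~\ref{lem:dual} is a dual form of the resulting interior
bound. Withdrawing the products sold at a loss underlies Chon\'e's Lipschitz estimate
(see \cite{CL2001} and \cite[Lemma~2.1]{OB}). The same idea is used for existence by
Carlier--Zhang \cite{CZ}, who trace it to Monteiro--Page and Carlier. Our minimum principle
localizes this idea and applies it at an arbitrary level of profit; a related competitor, for
the region cut off by a leaf, appears in \cite[Lemma~2.4]{CFZ}. The last assertion of
Lemma~\ref{lem:cone} is a pointwise form of the sign condition in \cite[Proposition~2.3]{MRZ}.

The conclusion of Theorem~\ref{thm:C1} is a standing hypothesis in the planar part of the
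revised version of \cite{MRZ}, and in \cite{MOR}. As we use no result of those papers, the proof
below supplies that hypothesis without circularity.

\subsection{Structure of the paper}

Section~\ref{sec:C1} contains the proof of Theorem~\ref{thm:C1}. We first introduce the two
competitors, then compute the subdifferential at a boundary point, and finally construct the
three segments. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}.

\section{Regularity up to the boundary}\label{sec:C1}

In this section $c$ and $C$ are positive constants that depend only on $\Omega$ and may change
from line to line, and $\nu$ is the outer unit normal to $\Omega$. For $x\in\overline\Omega$
and $q\in\mathbb R^2$, set
\[
\partial u(x):=\bigl\{q:\ u(z)\ge u(x)+q\cdot(z-x)\ \text{for all }z\in\overline\Omega\bigr\},
\qquad
v(q):=\max_{z\in\overline\Omega}\bigl(q\cdot z-u(z)\bigr).
\]
The maximum exists because $u$ is lower semicontinuous, and it is attained at $x$ exactly when
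$q\in\partial u(x)$. We then call $x$ a \emph{contact point} of $q$. The function $v$ is
continuous on $\mathbb R^2$ and affine on each set $\partial u(x)$.

\subsection{Adding an offer}

Given $x_0\in\overline\Omega$, $q\in\partial u(x_0)$ and $h>0$, define
\begin{equation}\label{def-w}
w(x):=\bigl(u(x_0)+q\cdot(x-x_0)+h-u(x)\bigr)_+,
\qquad
S:=\Omega\cap\{w>0\}.
\end{equation}
Then $S$ is nonempty, open and convex, $0\le w\le h$, and $w\in H^1(\Omega)$ since $L[u]<\infty$.

\begin{lem}\label{lem:raise}
With this notation,
\begin{equation}\label{upper}
\int_\Omega|Dw|^2\le 2(q-x_0)\cdot\int_\Omega Dw+6h|S|.
\end{equation}
If $S$ lies in a strip of width $d\le c$, then
\begin{equation}\label{lower}
\int_\Omega|Dw|^2\ge c\,\frac{h^2}{d^2}\,|S|.
\end{equation}
In particular, if $q\pm y\in\partial u(x_0)$ for some $y\ne0$, then for all small $h$
\begin{equation}\label{kink}
S\subset\{|y\cdot(x-x_0)|<h\}
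\qquad\text{and}\qquad
c\,|y|^2|S|\le(q-x_0)\cdot\int_\Omega Dw.
\end{equation}
\end{lem}

\begin{proof}
For $z\in\overline\Omega$ we have $(z-x)\cdot\nu\le0$ on $\partial\Omega$, so the divergence
theorem gives
\begin{equation}\label{div}
\int_\Omega(z-x)\cdot Dw\,dx\le2\int_\Omega w\le2h|S|.
\end{equation}
Since $u+w\in\mathcal K(\Omega)$ and $Du=q-Dw$ a.e.\ in $S$,
\[
0\le L[u+w]-L[u]=\int_\Omega\Bigl((q-x)\cdot Dw-\tfrac12|Dw|^2+w\Bigr)\,dx.
\]
Together with \eqref{div} for $z=x_0$, this is \eqref{upper}.

Next, let $2\rho$ be the inradius of $\Omega$ and assume $d\le\rho/2$. Choose $z\in\Omega$ at
distance at least $\rho$ from the strip. For $x\in S$, the point $x+s(z-x)$ has left $S$ by the
time $s=d/\rho\le1/2$. Hence
\[
\int_S w\le\diam(\Omega)\int_0^{d/\rho}\!\!\int_S|Dw|\bigl(x+s(z-x)\bigr)\,dx\,ds
\le Cd\int_S|Dw|.
\]
By convexity of $u$ we have $w\ge h/2$ on $\frac12(x_0+S)$, so $\int_Sw\ge h|S|/8$.
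The Cauchy--Schwarz inequality now yields \eqref{lower}.

Finally, if $q\pm y\in\partial u(x_0)$, then $u(x)\ge u(x_0)+q\cdot(x-x_0)+|y\cdot(x-x_0)|$.
This gives the inclusion in \eqref{kink}. The inequality follows from \eqref{upper} and
\eqref{lower} with $d=2h/|y|$.
\end{proof}

We recover at once the interior regularity of \cite{RC98,CL2001}.

\begin{cor}\label{cor:interior}
We have $u\in C^1(\Omega)$. In particular, $\Pi$ is continuous in $\Omega$.
\end{cor}

\begin{proof}
Let $x_0\in\Omega$ and $q\in\partial u(x_0)$, and fix $s>0$ with $z:=x_0+s(q-x_0)\in\Omega$.
Monotonicity of $\partial u$ gives $(x-x_0)\cdot Dw\le0$ a.e., so \eqref{div} implies
$s\,(q-x_0)\cdot\int_\Omega Dw\le2h|S|$. As $h\to0$, this is incompatible with \eqref{kink}.
Thus $\partial u(x_0)$ is a single point for every $x_0\in\Omega$, and the convex function $u$
is $C^1$ there.
\end{proof}

A second consequence is that $v$ is uniformly convex at slopes that touch $u$ only in the interior.

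\begin{lem}\label{lem:dual}
There is $c_0=c_0(\Omega)>0$ with the following property. If no point of a segment
$I\subset\mathbb R^2$ has a contact point on $\partial\Omega$, then $v-c_0|\cdot|^2$ is convex
on $I$.
\end{lem}

\begin{proof}
Let $q\in I$, and let $x_0$ be a contact point of $q$. For small $h$ the function $w$ vanishes
near $\partial\Omega$, so $\int_\Omega Dw=0$. By \eqref{upper} and \eqref{lower}, every strip
containing $S$ then has width at least $c_1\sqrt h$, where $c_1=c_1(\Omega)>0$.

Let $\xi$ be a unit vector parallel to $I$, and let $t>0$. For $x\in S$,
\[
(q\pm t\xi)\cdot x-v(q\pm t\xi)\le u(x)<q\cdot x-v(q)+h.
\]
These two inequalities confine $S$ to a strip of width $(\Delta_t+2h)/t$, where
\[
\Delta_t:=v(q+t\xi)+v(q-t\xi)-2v(q).
\]
Taking $h=(c_1t/4)^2$, we find $\Delta_t\ge c_1t\sqrt h-2h=c_1^2t^2/8$ for small $t$.
Set $c_0:=c_1^2/32$. Then the difference between $v-c_0|\cdot|^2$ and an affine function,
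restricted to $I$, cannot have an interior local maximum. This proves convexity.
\end{proof}

\subsection{Withdrawing offers}

The second competitor lies below $u$, and it improves the integrand pointwise.

\begin{lem}[Minimum principle]\label{lem:min}
Let $V\subset\Omega$ be open, let $\ell\le u$ be an affine function with $\ell\ge0$ in $V$, and
let $t\le P(\ell)$. If $\Pi\ge t$ on $\partial V\cap\Omega$, then $\Pi\ge t$ in $V$.
\end{lem}

\begin{proof}
The set $A:=V\cap\{\Pi<t\}$ is open, and $\Pi\ge t$ on $\partial A\cap\Omega$. Define
\[
\bar u:=\sup\bigl(\{\ell\}\cup\{\ell_z:\ z\in\Omega\setminus A\}\bigr).
\]
This function is convex, $\ell\le\bar u\le u$, and $\bar u=u$ in $\Omega\setminus A$.
Hence $\bar u\in\mathcal K(\Omega)$, and $D\bar u=Du$ a.e.\ in $\Omega\setminus A$.

Let $x\in A$. For $z\in\Omega\setminus A$, the segment $[x,z]$ contains a point
$z'\in\partial A\cap\Omega$. The affine function $\ell_{z'}-\ell_z$ is nonpositive at $z$ and
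nonnegative at $z'$ (and vanishes if $z'=z$), so it is nonnegative at $x$. Thus the supremum
defining $\bar u(x)$ is approached by affine functions of profit at least $t$. Their slopes are
bounded by \eqref{profit}, so a subsequence converges to an affine function of profit at least
$t$ that supports $\bar u$ at $x$. Using \eqref{profit} again, for a.e.\ $x\in A$ we get
\[
\tfrac12|D\bar u-x|^2+\bar u\le\tfrac12|x|^2-t<\tfrac12|x|^2-\Pi=\tfrac12|Du-x|^2+u.
\]
Since $u$ is a minimizer, $A$ is empty.
\end{proof}

The choice $V=\Omega$, $\ell=0$, $t=0$ gives $\Pi\ge0$. By \eqref{profit}, this implies
Chon\'e's bound $|Du(x)|\le2|x|$. So $u$ is Lipschitz on $\overline\Omega$.

\subsection{The subdifferential at a boundary point}

For the rest of the section, fix $x_0\in\partial\Omega$. Let $T$ be the closed tangent cone of
$\Omega$ at $x_0$, with vertex at the origin, and let
\[
N:=\{n:\ n\cdot z\le0\ \text{for all }z\in T\}
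\]
be the outer normal cone. Since \eqref{problem} is invariant under rotations, we may assume that
$T=\{z_2\ge k|z_1|\}$ for some $k\ge0$. We write $\tau_+$ and $\tau_-$ for the unit vectors
along the right and left edges of $T$.

As $u$ is convex and Lipschitz, the quotients $(u(x_0+hz)-u(x_0))/h$ decrease as $h\downarrow0$,
locally uniformly in $\intr T$, to a function $U$ that is convex, Lipschitz and $1$-homogeneous
on $T$.

\begin{lem}\label{lem:cone}
There is $p\in\mathbb R^2$ such that $\partial u(x_0)=p+N$ and $U(z)=p\cdot z$ on $T$.
Moreover, $p$ is the point of $\partial u(x_0)$ closest to $x_0$.
\end{lem}

\begin{proof}
Write $G:=\partial u(x_0)$ and $f_q(z):=U(z)-q\cdot z$. Then
\[
G=\{q:\ f_q\ge0\text{ on }T\},
\qquad
\intr G=\{q:\ f_q>0\text{ on }T\setminus\{0\}\},
\]
and $U(z)=\sup_{q\in G}q\cdot z$ on $T$. The closed convex set $G$ is nonempty, satisfies
$G+N=G$, and contains no line because $T$ has interior points. For $q\in G$, the function $w$
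in \eqref{def-w} satisfies
\begin{equation}\label{blowup}
h^{-1}w(x_0+hz)\ \uparrow\ \bigl(1-f_q(z)\bigr)_+
\qquad\text{as }h\downarrow0,\ \text{locally uniformly in }\intr T.
\end{equation}

\smallskip
\noindent\emph{Step 1: $G$ is a translate of $N$.}
If $G$ has empty interior, the properties above force $N$ to be a ray and $G$ to be a half-line
$p+N$. Otherwise, set
\[
m(q):=\min\{f_q(\tau_+),f_q(\tau_-)\},
\qquad
Q:=\{m>0\}\supset\intr G,
\]
and take $q\in\intr G$. Where $w>0$ we have $f_q(x-x_0)<h$. Hence $|S|=O(h^2)$ and, since
$\tau_\pm$ are the one-sided tangents to $\partial\Omega$ at $x_0$, the set
$\partial\Omega\cap\{w>0\}$ has length at most $3h/m(q)$ for small $h$. Therefore
\[
\Bigl|\int_\Omega Dw\Bigr|=\Bigl|\int_{\partial\Omega}w\,\nu\,d\mathscr H^1\Bigr|
\le\frac{3h^2}{m(q)}.
\]
Divide \eqref{upper} by $h^2$ and let $h\to0$, using \eqref{blowup} and the lower semicontinuity
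of the Dirichlet integral. Writing $f_q=r\,g(\theta)$ in polar coordinates, we obtain
\[
\frac12\int\Bigl(1+\frac{g'(\theta)^2}{g(\theta)^2}\Bigr)\,d\theta
=\int_{T\cap\{f_q<1\}}|Df_q|^2\le\frac{6|q-x_0|}{m(q)}.
\]
By Cauchy--Schwarz, this bounds the oscillation of $\log g$, so that
\[
f_q(z)\ge m(q)\exp\Bigl(-\sqrt{12\pi|q-x_0|/m(q)}\Bigr)\,|z|
\qquad\text{on }T.
\]
The coefficient of $|z|$ is a positive continuous function of $q\in Q$. Thus $\intr G$ is
relatively closed in the convex set $Q$, and so $\intr G=Q$. It follows that
\[
G=\{q:\ q\cdot\tau_+\le U(\tau_+),\ \ q\cdot\tau_-\le U(\tau_-)\}.
\]
As $G$ contains no line, $\tau_+$ and $\tau_-$ are linearly independent, and again $G=p+N$ for
some $p$. In both cases $U(z)=\sup_{q\in G}q\cdot z=p\cdot z$ on $T$.

\smallskip
\noindent\emph{Step 2: $p$ is the closest point.}
Let $q=p+n$ be the point of $G$ closest to $x_0$, and suppose $n\ne0$. Since $q\pm n\in G$, the
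vector $q-x_0$ is orthogonal to $n$, and \eqref{kink} holds with $y=n$. Integrate along the lines
orthogonal to $n$. The increment of $w$ on each of them is at most $h$, and only a strip of width
$2h/|n|$ contributes. Hence, for small $h$,
\[
c\,|n|^2|S|\le(q-x_0)\cdot\int_\Omega Dw\le\frac{2|q-x_0|}{|n|}\,h^2.
\]
This shows that $q\ne x_0$, so the closest point $q$ is not interior to $G$. Thus $f_q$ vanishes
on a ray of $T$, and the convex set $T\cap\{f_q<1\}$ has infinite area. By \eqref{blowup} we get
$h^{-2}|S|\to\infty$, which contradicts the last display.
\end{proof}

\subsection{Continuity of the gradient}

With $p$ as in Lemma~\ref{lem:cone}, set
\[
\ell(x):=u(x_0)+p\cdot(x-x_0).
\]
The next lemma provides the two endpoints of the curve that will cut off $x_0$.

\begin{lem}\label{lem:feet}
For every $\delta>0$ there are points $x^\pm\in\partial\Omega\cap B_\delta(x_0)$ such that
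\[
\pm(x^\pm-x_0)\cdot e_1>0
\qquad\text{and}\qquad
\partial u(x^\pm)\cap B_\delta(p)\ne\emptyset.
\]
\end{lem}

\begin{proof}
By symmetry it suffices to find $x^+$. Write $\tau:=\tau_+$, and let $n\in N$ be the unit vector
orthogonal to $\tau$. The ray $R:=\{x_0+s\tau:\ s\ge0\}$ does not meet $\Omega$. If $u=\ell$ at
some $x\in R\cap\overline\Omega$ other than $x_0$, then $p$ is a subgradient at every point of
$[x_0,x]\subset\partial\Omega$, and we are done. Assume there is no such point.

For $\varepsilon\in[0,\delta/2]$ consider the segment
\[
I_\varepsilon:=\{p+\lambda n+\varepsilon\tau:\ \delta/4\le\lambda\le\delta/2\}
\subset B_\delta(p).
\]
Let $\varepsilon>0$, and let $x$ be a contact point of some $q\in I_\varepsilon$.
Then $x\ne x_0$, because $q\notin p+N$. Also $u(x)\le u(x_0)+q\cdot(x-x_0)$ and
$n\cdot(x-x_0)\le0$, whence
\[
\bigl(u(x)-\ell(x)\bigr)+\frac\delta4\,|n\cdot(x-x_0)|\le\varepsilon\,\tau\cdot(x-x_0).
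\]
Both terms on the left are nonnegative. So, as $\varepsilon\to0$, the direction of $x-x_0$ tends
to $\tau$, and such points $x$ can accumulate only on $R\cap\{u=\ell\}=\{x_0\}$. For small
$\varepsilon$, all of them therefore lie in $B_\delta(x_0)$ and satisfy $(x-x_0)\cdot e_1>0$.

It remains to see that one of these points belongs to $\partial\Omega$. If not,
Lemma~\ref{lem:dual} shows that $v-c_0|\cdot|^2$ is convex on $I_\varepsilon$ for all small
$\varepsilon>0$, and hence on $I_0$ by continuity. This is impossible, since $v$ is affine on
$I_0\subset\partial u(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
By Corollary~\ref{cor:interior}, and since $x_0\in\partial\Omega$ is arbitrary, it suffices to
show that $Du(x)\to p$ as $\Omega\ni x\to x_0$. Recall that $Du$ is bounded, and note that its
cluster values at $x_0$ lie in $\partial u(x_0)=p+N$.

Fix $t<P(\ell)$. There is $\delta>0$ such that
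\begin{equation}\label{criterion}
x\in\Omega\cap B_\delta(x_0)\quad\text{and}\quad\partial_2u(x)>p_2-\delta
\qquad\Longrightarrow\qquad\Pi(x)\ge t.
\end{equation}
Indeed, every nonzero $n\in N$ has $n_2<0$, because $e_2\in\intr T$. So if $x^j\to x_0$ and
$\liminf_j\partial_2u(x^j)\ge p_2$, then $Du(x^j)\to p$ and $\Pi(x^j)\to P(\ell)$.
After decreasing $\delta$, we also have $\ell\ge0$ in $\Omega\cap B_\delta(x_0)$. This is clear
if $u(x_0)>0$. If $u(x_0)=0$, then $U\ge0$, and $\ell(x)=U(x-x_0)\ge0$ throughout $\Omega$.

Choose $s\in(0,\delta/2)$ with $z:=x_0+se_2\in\Omega$. By convexity $\partial_2u(z)\ge p_2$, so
$\partial_2u>p_2-\delta$ in some ball $B_\rho(z)\subset\Omega$ with $\rho<s$. Let $x^\pm$ be
given by Lemma~\ref{lem:feet} with $\rho$ in place of $\delta$, and set
\[
V:=\Omega\cap\{x_1^-<x_1<x_1^+,\ x_2<z_2\}.
\]
Then $V$ contains all points of $\Omega$ close to $x_0$, and $\overline V\subset B_\delta(x_0)$.
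The set $\partial V\cap\Omega$ consists of a horizontal segment in $B_\rho(z)$ and two vertical
segments rising from $x^\pm$. Since $u$ has subgradients in $B_\delta(p)$ at $x^\pm$, convexity
gives $\partial_2u>p_2-\delta$ on the vertical segments as well. By \eqref{criterion},
$\Pi\ge t$ on $\partial V\cap\Omega$, and Lemma~\ref{lem:min} yields $\Pi\ge t$ in $V$.

As $t<P(\ell)$ was arbitrary, we have proved that
\[
\liminf_{\Omega\ni x\to x_0}\Pi(x)\ge P(\ell).
\]
By \eqref{profit}, every cluster value $q$ of $Du$ at $x_0$ thus satisfies $|q-x_0|\le|p-x_0|$.
But $q\in\partial u(x_0)$, and $p$ is the unique point of this convex set closest to $x_0$.
Hence $q=p$.
\end{proof}

\section{Rigidity in a sector}\label{sec:rigid}

As in \cite{CFZ}, we begin with lower bounds for $\partial_1\varphi$ and $\partial_{11}\varphi$.
We then observe that they make $\partial_1\varphi$ positive in a sector wider than a half-plane,
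which removes the need for the nonlinear barrier constructed there. In this section constants
may depend on all the data.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We use the following classical fact twice. If $\pi/2<\beta<\beta'<\pi$ and $H$ is positive and
harmonic in $\Sigma_{\beta'}\cap B_\rho$, then
\begin{equation}\label{growth}
H(x)\ge c|x|^b\quad\text{in }\Sigma_\beta\cap B_{\rho/2},
\qquad\text{for some }c>0\text{ and }b\in(0,1).
\end{equation}
To see this, take $\sigma\in(\beta,\beta')$ and $b=\pi/(2\sigma)$, and compare $H$ with a small
multiple of $r^b\cos(b\theta)$ in $\Sigma_\sigma\cap B_{\rho/2}$.

Both $\varphi$ and $D\varphi$ vanish on $(-1,0]\times\{0\}$. Hence, by convexity and the
$C^{1,1}$ bound,
\[
\partial_1\varphi(x)\ge2\bigl(\varphi(x)-\varphi(x-\tfrac12e_1)\bigr)\ge-Cx_2^2
\qquad\text{in }B_{1/4}.
\]
The function $\partial_{11}\varphi$ is harmonic and nonnegative in $\Sigma_\alpha\cap B_1$.
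Suppose it is not identically zero. Then it is positive, so it satisfies \eqref{growth} for any
fixed $\beta\in(\pi/2,\alpha)$. Take $\gamma\in(\pi/2,\beta)$, and $\kappa\in(0,1/2)$ so small
that $[x-\kappa|x|e_1,x]\subset\Sigma_\beta$ for all $x\in\Sigma_\gamma$. Integrating along this
segment gives
\[
\partial_1\varphi(x)\ge c|x|^{1+b}-C|x|^2>0
\qquad\text{for all small }x\in\Sigma_\gamma.
\]
We may thus apply \eqref{growth} to the harmonic function $\partial_1\varphi$. It gives
$\partial_1\varphi(r,0)\ge cr^{b'}$ for small $r>0$ and some $b'<1$, contradicting
$|D\varphi(x)|\le C|x|$.

Therefore $\partial_{11}\varphi=0$ in $\Sigma_\alpha\cap B_1$. There, convexity forces
$\partial_{12}\varphi=0$ and the equation gives $\partial_{22}\varphi=1$. Since $\varphi(0)=0$
and $D\varphi(0)=0$, we conclude that $\varphi=x_2^2/2$.
\end{proof}

\end{document}
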